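# A short proof of the abstract Grothendieck theorem for quasi-Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Kalton and Tam that a strongly approximable operator between quasi-Banach spaces $X$ and $Y$ factors through a Hilbert space when $X^*$ and $Y$ have cotype 2. A single random sampling replaces the interpolation theory and the Banach envelope estimates of the original proof. The method also gives the correct dependence on the product of the cotype constants, up to a logarithmic factor.

## 1. Introduction

Pisier's abstract form of Grothendieck's theorem ([8], [10]) says that an approximable operator $u:X\to Y$ between Banach spaces factors through a Hilbert space, provided $X^*$ and $Y$ have cotype 2. Kalton and Montgomery-Smith [3] asked whether local convexity can be dropped, and Kalton and Tam ([5], Theorem 6) proved that it can.

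In their theorem $X$ and $Y$ are arbitrary quasi-Banach spaces. The Banach space $X^*$ of bounded functionals need not separate the points of $X$. The operator is assumed to be *strongly approximable*: it belongs to every linear space of bounded operators $X\to Y$ that contains those of finite rank and is stable under pointwise limits of bounded nets. The conclusion, when $X^*$ and $Y$ have cotype 2, is that $u$ factors through a Hilbert space with constant at most $C\|u\|$, where $C$ is independent of $u$. We give a short proof of this statement in full.

The proof in [5] is the only earlier one known to us. It develops real interpolation between quasi-norms. It then combines this with two estimates of Gordon and Kalton [1] for the distance to the Banach envelope, Pisier's logarithmic bound for the K-convexity constant, and the Kwapień–Maurey theorem. We keep only the last of these, and prove it directly in the form we need. The main step is to split a Rademacher sum in $X$ into a part which is bounded in $X$ and a part which is small in a given Hilbertian seminorm. The first part is an average of a bounded number of bounded terms, so the failure of the triangle inequality costs only a constant.

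The individual devices are known. The plan of bounding the factorization constant in terms of itself is Pisier's, and Lemma 2 is an elementary form of his Riesz product estimate ([8], [10]). Lemma 1 is the Gaussian argument of Kwapień [6], followed by a Hahn–Banach proof of the Lindenstrauss–Pełczyński factorization criterion ([7], [10]). Neither step needs convexity. The sampling in Lemma 3 is Maurey's empirical method [9]. Short averages have been used before to approximate the convex hull of a quasi-norm ball: see Kalton and Litvak [2], who build on [1] and also use random selection. The final passage to limits is as in [5]. Our contribution is the decomposition in Lemma 3 and the resulting short route to the theorem.

Section 2 contains the whole proof. Section 3 is a supplement on constants.

By the Aoki–Rolewicz theorem (see [4]), every quasi-norm is equivalent to an $r$-norm for some $0<r\le1$, that is, to one with $\|x+y\|^r\le\|x\|^r+\|y\|^r$. Such a quasi-norm is continuous, and is also an $r'$-norm for $r'<r$. We therefore assume throughout that $X$ and $Y$ are complete and $r$-normed, and we put $\kappa=2^{1/r-1}$.

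## 2. The factorization theorem

Give $D_n=\{-1,1\}^n$ the uniform probability, and denote its coordinate functions by $\epsilon_1,\dots,\epsilon_n$. For a vector-valued function $f$ on $D_n$ write $\|f\|_2=(\mathbb E\|f\|^2)^{1/2}$. Operators act on such functions pointwise. For functions with values in an $r$-normed space, the inequalities of Hölder and Minkowski give
$$
\|f_1+\dots+f_N\|_2\le N^{1/r-1}\big(\|f_1\|_2+\dots+\|f_N\|_2\big).\tag{1}
$$

The type 2 constant $T_2(u)$ and the cotype 2 constant $C_2(Y)$ are the least constants such that, for all finite families,
$$
\Big\|\sum\epsilon_jux_j\Big\|_2\le T_2(u)\Big(\sum\|x_j\|^2\Big)^{1/2},
\qquad
\Big(\sum\|y_j\|^2\Big)^{1/2}\le C_2(Y)\Big\|\sum\epsilon_jy_j\Big\|_2 .
$$

Let $\gamma_2(u)=\inf\|v\|\|w\|$, taken over factorizations $u=vw$ through a Hilbert space. This is also the infimum of those $c$ for which some Hilbertian seminorm $|\cdot|$ on $X$ satisfies
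$$
\|ux\|\le|x|\le c\|x\|\qquad(x\in X).\tag{2}
$$
Indeed, a factorization gives the seminorm $|x|=\|v\|\|wx\|$. Conversely, a seminorm gives a factorization on dividing by its kernel and completing.

In the three lemmas the scalars are real. Complex scalars are treated in the proof of the theorem.

**Lemma 1.** *If $u:X\to Y$ has type 2 and $Y$ has cotype 2, then $\gamma_2(u)\le C_2(Y)T_2(u)$.*

*Proof.* Put $b=C_2(Y)$ and $c=bT_2(u)$. Suppose first that two finite families in $X$ satisfy $\sum x_j\otimes x_j=\sum z_k\otimes z_k$ in the algebraic tensor product. Let $(g_j)$ be independent standard Gaussian variables, independent of the signs. Then $\sum\epsilon_jg_jx_j$ and $\sum\epsilon_kg_kz_k$ are centered Gaussian vectors in a finite-dimensional space. They have the same covariance, and hence the same law. Applying cotype and type with the $g_j$ held fixed, we get
$$
\sum\|uz_k\|^2\le b^2\,\mathbb E\Big\|\sum\epsilon_kg_kuz_k\Big\|^2
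=b^2\,\mathbb E\Big\|\sum\epsilon_jg_jux_j\Big\|^2\le c^2\sum\|x_j\|^2 .
$$

On the linear span of the tensors $x\otimes x$ define
$$
p(A)=\inf\Big\{c^2\sum\|x_j\|^2-\sum\|uz_k\|^2:\ A=\sum x_j\otimes x_j-\sum z_k\otimes z_k\Big\}.
$$
The preceding inequality says that $p(0)=0$. Concatenating representations shows that $p$ is subadditive. In particular $p(A)+p(-A)\ge0$, so $p$ is finite. It is also positively homogeneous, so the Hahn–Banach theorem gives a linear functional $\Lambda\le p$. Evaluating at $\pm x\otimes x$ gives
$$
\|ux\|^2\le\Lambda(x\otimes x)\le c^2\|x\|^2 .
$$
Thus $|x|=\Lambda(x\otimes x)^{1/2}$ is a Hilbertian seminorm satisfying (2). ∎

Every function on $D_n$ has a Walsh expansion $f=\sum_{I\subset\{1,\dots,n\}}\hat f(I)\prod_{j\in I}\epsilon_j$. Let $R_kf$ be the sum of the terms with $|I|=k$. The next lemma will be applied only with $Z=X^*$, where the triangle inequality is available.

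**Lemma 2.** *Let $0<\eta\le1$ and $L=\eta^{-1/2}$. If $s:H\to Z$ is a contraction from a Hilbert space into a Banach space, then every $h:D_n\to H$ satisfies*
$$
\|R_1(sh)\|_2\le L\|sh\|_2+\eta\|h\|_2.\tag{3}
$$

*Proof.* For $|t|\le1$ the operator $S_t=\sum_kt^kR_k$ is convolution with the probability density $\prod_j(1+t\epsilon_j)$. It is therefore a contraction on $L_2(D_n,Z)$. For $0<t\le 1$,
$$
R_1(sh)=\frac{S_t-S_{-t}}{2t}(sh)-s\sum_{k=3,5,\dots}t^{k-1}R_kh .
$$
The first term has norm at most $\|sh\|_2/t$. The second has norm at most $t^2\|h\|_2$, because the functions $R_kh$ are orthogonal. Take $t=\sqrt\eta$. ∎

We come to the decomposition.

**Lemma 3.** *Let $\eta$ and $L$ be as in Lemma 2. Suppose that $C_2(X^*)\le a$, where $a\ge1$, and that $w:X\to H$ is a contraction into a Hilbert space. If $G=\sum_{j=1}^n\epsilon_jx_j$ with $\sum\|x_j\|^2\le a^{-2}$, then there is $F:D_n\to X$ such that*
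$$
\|F\|_2\le\kappa\eta\,(L/\eta)^{2/r-1}
\qquad\text{and}\qquad
\|w(G-F)\|_2\le3\eta .
$$

*Proof.* Let $B$ be the set of all $f:D_n\to X$ with $\|f\|_2\le L$. Let $K$ be the convex hull of $\{wf:f\in B\}$ in the Hilbert space $L_2(D_n,H)$. We first show that $\operatorname{dist}(wG,K)\le\eta$.

Take a unit vector $h\in L_2(D_n,H)$. Put $\varphi=w^*h:D_n\to X^*$, and write $R_1\varphi=\sum\epsilon_j\varphi_j$. Choosing the values of $f$ separately at each point of $D_n$, we see that
$$
\sup_{k\in K}\langle h,k\rangle=\sup_{f\in B}\mathbb E\,\varphi(f)=L\|\varphi\|_2 .
$$
By Cauchy–Schwarz, the cotype of $X^*$, and (3) with $s=w^*$,
$$
\langle h,wG\rangle=\sum\varphi_j(x_j)
\le\frac1a\Big(\sum\|\varphi_j\|^2\Big)^{1/2}
\le\|R_1\varphi\|_2
\le\sup_{k\in K}\langle h,k\rangle+\eta .
$$
If $wG\notin\overline K$, let $h$ be the unit vector pointing to $wG$ from the nearest point of $\overline K$. Then $\langle h,wG\rangle-\sup_{k\in K}\langle h,k\rangle=\operatorname{dist}(wG,K)$, so this distance is at most $\eta$.

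Now choose $k\in K$ with $\|wG-k\|_2\le2\eta$. Since $k$ is a convex combination, it is the mean of $wf$ for some random element $f$ of $B$ taking finitely many values. Let $f_1,\dots,f_N$ be independent copies of $f$, where
$$
N=\lceil(L/\eta)^2\rceil\le2(L/\eta)^2,
$$
and put $F=(f_1+\dots+f_N)/N$. Variances of independent vectors in a Hilbert space add, so the mean of $\|k-wF\|_2^2$ is at most $L^2/N\le\eta^2$. Fix an outcome with $\|k-wF\|_2\le\eta$. Then $\|w(G-F)\|_2\le3\eta$, and (1) gives
$$
\|F\|_2\le N^{1/r-1}L\le\kappa\eta\,(L/\eta)^{2/r-1}.\qquad∎
$$

**Theorem 4 (Kalton–Tam).** *Let $X$ and $Y$ be real or complex quasi-Banach spaces, with $X^*$ and $Y$ of cotype 2. There is a constant $C$ such that every strongly approximable $u:X\to Y$ satisfies $\gamma_2(u)\le C\|u\|$.*

*If both spaces are $r$-normed, and $C_2(X^*)\le a$, $C_2(Y)\le b$ with $a,b\ge1$, one may take $C=\frac{\kappa}{3}(6\kappa ab)^{3/r-3/2}$.*

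*Proof.* Let $\mathcal J$ be the set of operators $u:X\to Y$ with $\gamma_2(u)<\infty$. We prove the estimate for $u\in\mathcal J$, and then show that $\mathcal J$ contains every strongly approximable operator.

Assume first that the scalars are real. Given $u\in\mathcal J$ and $\gamma>\gamma_2(u)$, factor $u=vw$ through a Hilbert space with $\|w\|\le1$ and $\|v\|\le\gamma$. Put $\eta=(6\kappa ab)^{-1}$. For $G$ and $F$ as in Lemma 3 we have $uG=uF+vw(G-F)$, so by (1)
$$
\|uG\|_2\le\kappa\eta\Big(\kappa(L/\eta)^{2/r-1}\|u\|+3\gamma\Big).
$$
By homogeneity, $T_2(u)$ is at most $a$ times the right-hand side. Lemma 1 now gives
$$
\gamma_2(u)\le bT_2(u)\le\frac\kappa6(L/\eta)^{2/r-1}\|u\|+\frac\gamma2 .
$$
Letting $\gamma$ decrease to the finite number $\gamma_2(u)$, we obtain
$$
\gamma_2(u)\le\frac\kappa3(L/\eta)^{2/r-1}\|u\|.\tag{4}
$$
Since $L/\eta=(6\kappa ab)^{3/2}$, this is the required estimate.

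For complex spaces, apply (4) to the underlying real spaces. The map $x^*\mapsto\operatorname{Re}x^*$ is a real-linear isometry of the complex dual onto the real dual, so the cotype constants are unchanged. The quantity $\gamma_2(u)$ is also unchanged: if a real Hilbertian seminorm satisfies (2), then so does the complex Hilbertian seminorm $\big((|x|^2+|ix|^2)/2\big)^{1/2}$.

Finally, $\mathcal J$ contains the finite-rank operators, and taking direct sums of Hilbert spaces shows that it is a linear space. Let $(u_\alpha)$ be a bounded net in $\mathcal J$ with pointwise limit $u$, and fix $c>C\sup_\alpha\|u_\alpha\|$. By (4) there are Hilbertian seminorms with $\|u_\alpha x\|\le|x|_\alpha\le c\|x\|$. Take their pointwise limit along an ultrafilter containing the tails of the net. The limit is a seminorm satisfying the parallelogram law and (2), so $u\in\mathcal J$. Hence every strongly approximable operator lies in $\mathcal J$, and so satisfies (4). ∎

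## 3. Dependence on the cotype constants

The derivation of (4) used nothing about $L$ except that $L\ge1$ and that (3) holds. We can therefore improve the constant by inserting Pisier's logarithmic form of (3) ([8], [10]). We include its familiar proof by Bernstein's inequality.

**Proposition 5.** *In the notation of Theorem 4, there is a constant $C(r)$ such that*
$$
\gamma_2(u)\le C(r)\big(ab\log(2ab)\big)^{2/r-1}\|u\|.
$$
*The exponent $2/r-1$ cannot be lowered.*

*Proof.* Bernstein's inequality states that a real polynomial $q$ of degree at most $m$ satisfies $|q'(0)|\le2m\max_{|t|\le1/2}|q(t)|$. Composing with functionals extends this to polynomials with values in a Banach space. In the setting of Lemma 2, apply it to
$$
P(t)=\sum_{k\le m}t^kR_k(sh)=S_t(sh)-s\sum_{k>m}t^kR_kh .
$$
For $|t|\le1/2$ we have $\|P(t)\|_2\le\|sh\|_2+2^{-m-1}\|h\|_2$, and therefore
$$
\|R_1(sh)\|_2\le2m\|sh\|_2+m2^{-m}\|h\|_2 .
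$$
If $m=\lceil2\log_2(2/\eta)\rceil$, then $m2^{-m}\le2^{1-m/2}\le\eta$. Thus (3) holds with $L=2m$, and (4) with $\eta=(6\kappa ab)^{-1}$ gives the upper bound.

For the last assertion, let $u$ be the identity of the real space $X=Y=\ell_r^n$. Since $X^*=\ell_\infty^n$, we may take $a=\sqrt n$. Khintchine's inequality gives $A_r>0$ with $A_r(\sum t_j^2)^{1/2}\le(\mathbb E|\sum\epsilon_jt_j|^r)^{1/r}$ for all real $t_j$. Using Minkowski's inequality, and then Khintchine's in each coordinate, we find
$$
\Big(\sum\|y_j\|_{\ell_r}^2\Big)^{1/2}
\le\Big\|\Big(\sum|y_j|^2\Big)^{1/2}\Big\|_{\ell_r}
\le A_r^{-1}\Big\|\sum\epsilon_jy_j\Big\|_2 .
$$
So $b$ may be chosen independently of $n$. On the other hand, testing on the unit vector basis gives
$$
\gamma_2(u)\ge T_2(u)\ge n^{1/r-1/2}=a^{2/r-1}.
$$
Letting $n\to\infty$ rules out any smaller exponent. ∎
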